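# Navigating to the minimum of a convex potential among arbitrary convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain, Koditschek and Ribeiro showed that local measurements suffice to reach the minimum of an unknown strongly convex potential among convex obstacles, provided the obstacles are curved enough relative to the condition number of the potential. We remove this condition. We construct one explicit, deterministic, memoryless, locally Lipschitz feedback that works for arbitrary disjoint convex obstacles and needs no tuning to the potential. It avoids collisions and converges to the exact minimizer from all initial points outside a set of dimension at most one. The feedback is not the gradient of a locally computed potential, and we prove that no such potential can be a navigation function in this generality. We also prove that the worst-case path length of every local strategy is exponential in the dimension.

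## 1. Problem and results

Let $n\ge2$. A *convex body* is a compact convex set with nonempty interior. Let $X\subset\mathbb R^n$ be a convex body, and let $K_1,\dots,K_m\subset\operatorname{int}X$ be pairwise disjoint convex bodies. The free space is
$$\Omega=\operatorname{int}X\setminus\bigcup_iK_i .$$
Call $f:X\to\mathbb R$ *admissible* if it is convex, has a Lipschitz gradient, and has a unique minimizer $x^*$, which lies in $\Omega$. An agent with dynamics $\dot x=u$ knows neither $f$ nor $x^*$, and can measure $f$ and $\nabla f$ only at its own position. It must avoid the obstacles and converge to $x^*$. This is the problem posed in [1].

### Previous results

The main theorem of [1] (Theorem 2 there) extends work of Koditschek and Rimon [2] and of Filippidis and Kyriakopoulos [3]. It assumes that $f\ge0$ is $C^2$ with Hessian eigenvalues in $[\lambda_{\min},\lambda_{\max}]\subset(0,\infty)$. It also assumes $X=\{\beta_0\ge0\}$ and $K_i=\{\beta_i\le0\}$, where the $\beta_i$ are $C^2$, $\beta_0$ is concave, and $\nabla^2\beta_i\succeq\mu^i_{\min}I\succ0$ for $i\ge1$. If
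$$\frac{\lambda_{\max}}{\lambda_{\min}}\,\frac{\nabla\beta_i(x)\cdot(x-x^*)}{|x-x^*|^2}<\mu^i_{\min}\qquad(x\in\partial K_i,\ i\ge1),\tag{1}$$
then $\varphi_k=f/(f^k+\prod_i\beta_i)^{1/k}$ is a navigation function for large $k$. In particular it has a single local minimum, which its gradient flow reaches safely from almost every initial point. That minimum is close to $x^*$, but in general not equal to it. The required $k$ depends on $f$.

The extensions to noisy and to value-only measurements [4, 5] rest on the same navigation function. The approaches I know that dispense with (1) use additional resources.

- **Knowledge of the goal.** Kumar, Paternain and Ribeiro [6] treat quadratic potentials and ellipsoids of any eccentricity, with a tuned field that uses the vector $x-x^*$. The star-world constructions [7, 8] and the hybrid controller [9] for convex obstacles also use the goal's location.
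- **Noise and reflection.** Elamvazhuthi [10] finds the minimizer of a smooth strongly convex function almost surely, in any smooth bounded connected domain, by a reflected diffusion. The domains are more general than ours, but the agent is kept in free space by reflecting off the obstacles, so contact is not avoided.

### New results

**Theorem 1.** There is an explicit locally Lipschitz map $u:\Omega\times\mathbb R^n\to\mathbb R^n$, depending only on $X$ and the obstacles, such that for **every** admissible $f$ the system
$$\dot x=u(x,\nabla f(x))$$
has the following properties.

1. Every solution exists for all $t\ge0$ and stays in a compact subset of $\Omega$. Its distance to the obstacles obeys the explicit bound (9).
2. The point $x^*$ is an asymptotically stable equilibrium.
3. The initial points whose solutions do not converge to $x^*$ lie in a countable union of Lipschitz curves. They therefore form a null set of Hausdorff dimension at most one.

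Compared with the navigation guarantee of [1], this removes condition (1), strong convexity of $f$, smoothness and strong convexity of the obstacles, the parameter $k$, and the error in the limit point. Polytopes are allowed. Values of $f$ are never used. The dimension bound is optimal when $m\ge1$.

The next theorem shows that one must leave the class of navigation functions to achieve this. A *local rule* on a family of potentials assigns to each member $f$ a continuous function $\varphi_f:\overline\Omega\to\mathbb R$, such that $\varphi_f(x)=\varphi_{\tilde f}(x)$ whenever $f=\tilde f$ near $x$. This covers $\varphi_k$, and every other continuous formula in $x$, $f(x)$ and derivatives of $f$ at $x$.

**Theorem 2.** Let the only obstacle be the ball $\{|x|\le r\}$, let $d>r$, and let $X$ be a concentric ball of radius greater than $d$. Let $\mathcal C_\kappa$ be the class of smooth $f$ with $I\preceq\nabla^2f\preceq\kappa I$, $|x^*|=d$ and $f(x^*)=0$.

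If $\kappa>1+d/r$, there is a finite family in $\mathcal C_\kappa$ on which every local rule fails: for some member $f$, the function $\varphi_f$ has a local minimum at distance greater than $d$ from $x^*$.

In this geometry, with $\beta_1=|x|^2-r^2$, condition (1) reads $\kappa<1+d/r$. So for a ball, the threshold of [1] is optimal among all local potentials, apart from the equality case. Theorem 1 works on both sides of it.

Our feedback sweeps through many directions around an obstacle. Theorem 3 in Section 6 shows that a search of exponential length is unavoidable in the worst case. Theorem 1 concerns exact measurements, and I make no claim about convergence time or tolerance to noise.

## 2. The feedback

Write $t_+=\max(t,0)$ and $[t]=\min(1,t_+)$. In Sections 2–4, choose the unit of length so that $\operatorname{diam}X\le1$. Fix any $\delta\in(0,1)$ such that the closed $\delta$-neighbourhoods $N_i$ of the $K_i$ are disjoint and lie in $\operatorname{int}X$.

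### 2.1 Away from the obstacles

We use a Hessian barrier flow, as in [11]. Let $H_X$ be the support function of $X$, and put
$$\psi(x)=\int_{S^{n-1}}(H_X(v)-v\cdot x)^{-n}\,dv .$$
This function is smooth and convex on $\operatorname{int}X$. If $x_0\in\partial X$ has outer unit normal $v_0$, then $H_X(v)-v\cdot x_0\le|v-v_0|$, so the integral diverges at $x_0$. By Fatou's lemma, $\psi\to\infty$ at $\partial X$.

Take a constant $C_0$ larger than the maximum of $\psi$ on $\bigcup N_i$, and set $B=\frac12|x|^2+(\psi-C_0)_+^4$. Outside $\bigcup N_i$ define
$$u(x,g)=-(\nabla^2B(x))^{-1}g .$$
This equals $-g$ near each $N_i$.

### 2.2 Near an obstacle

Fix $K=K_i$ and a closed ball inside $K$ with centre $c$ and radius $r$. For $x\in N_i\setminus K$ let
$$\rho=\operatorname{dist}(x,K),\qquad \nu=\nabla\rho,\qquad z=x-c,\qquad\theta=z/|z| .$$
The unit vector $\nu$ is locally Lipschitz, and $x-\rho\nu$ is the nearest point of $K$. Convexity of $\rho$ gives
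$$\nu(x)\cdot(x-y)\ge\rho(x)-\rho(y).\tag{2}$$
Taking $y=c+r\nu$ and using $|z|\le1$ gives
$$\nu\cdot\theta\ge r.\tag{3}$$
So outside $K$, $\rho$ increases at rate at least $r$ along rays from $c$.

For a gradient reading $g$, define
$$\mu=(-g\cdot\nu)_+,\qquad p=g+\mu\nu,\qquad q=|p|,\qquad \ell=\big(\min(\mu,\rho)-4q/\rho\big)_+ .$$
Then $p\cdot\nu=(g\cdot\nu)_+$, $g\cdot p=q^2$ and $0\le\ell\le\mu$. The vector $-p$ is $-g$ with any outward component removed. The *lift* $\ell$ is positive only where $-g$ points almost straight away from $K$.

**Layers.** For each $h\in\{\delta/16,\delta/32,\dots\}$, call $\{h\le\rho\le h+h^2\}$ the *stack* at height $h$. The stacks are disjoint and lie in $\{\rho<\delta/8\}$.

Choose a finite set of unit vectors such that every unit vector is within $h^2$ of one of them. Divide the stack into layers $\{a-w\le\rho\le a\}$ of equal thickness $w$, one for each vector $e$ of this set. In the layer with direction $e$, let $s=(a-\rho)/w\in[0,1]$ be the relative depth, and define
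$$\begin{aligned}
\alpha&=[4s]\,[4-4s]\,[q/\rho^2-2],\\
\chi&=(1-|4s-2|)_+,\\
b&=|s-\tfrac12|+(h^2-|\theta-e|)_++(4\rho^2-q)_+,\\
S&=\chi e-(\chi\,\nu\cdot e+b)\,\frac{\theta}{\nu\cdot\theta}.
\end{aligned}$$
Note that $\nu\cdot S=-b$ and $0\le b\le\frac12+17h^2<1$. At all points of $\Omega$ outside the layers, set $\alpha=0$ and interpret $\alpha S$ and $\alpha b$ as zero.

With $\tau=[2\rho/\delta-1]$, the feedback on $N_i\setminus K$ is
$$\boxed{\,u=-(1-\alpha)\,p+\alpha S+\max(\ell,\tau\mu)\,\nu\,}\tag{4}$$

The layers are locally finite in $\Omega$, and $\alpha$ vanishes on their boundaries. At $\rho=\delta$, formula (4) gives $u=-g$. Hence $u$ is locally Lipschitz on $\Omega\times\mathbb R^n$. Formula (4) uses the obstacle only through the distance $\rho$ and the two directions $\nu$ and $\theta$.

**The idea.** The distance to the obstacle takes the place of memory. The middle surface of each layer is a floor, which the agent can sink through only near $\theta=e$ or where $q$ is small. A sinking agent is thus made to try one direction after another. A sufficiently good direction puts it on the side of the obstacle from which it can lift off.

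The leaving rule is in the spirit of the Bug algorithms [12]. Projection along the ray from an interior point appears in [8], and a related correction appears in [6].

### 2.3 Immediate properties

Fix an admissible $f$, and from now on evaluate everything at $g=\nabla f(x)$. Where $\rho\le\delta/2$,
$$\dot\rho=-(1-\alpha)(g\cdot\nu)_+-\alpha b+\ell.\tag{5}$$
Also,
$$\alpha=0\text{ and }x\ne x^*\quad\Longrightarrow\quad\dot f<0.\tag{6}$$
This is clear outside the $N_i$. Inside, $\dot f=-q^2-\mu\max(\ell,\tau\mu)$, and if $q=0$ while $g\neq0$, then $\mu>0$ and $\ell>0$.

We have $q\le|g|$, and $\alpha=0$ when $q\le2\rho^2$. So $\alpha$ vanishes near $x^*$, and $u(x^*,0)=0$. By (6), $f$ is a strict Lyapunov function near $x^*$. This proves part 2 of Theorem 1.

## 3. Behaviour near one obstacle

**Lemma 1.** For $x\in N_i\setminus K$ and $y\in X$, with $\mu$ and $q$ evaluated at $x$,
$$f(y)-f(x)\ge\mu\,(\rho(x)-\rho(y))-q .$$
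In particular, if $\ell>0$ at $x$, then $f(y)>f(x)$ whenever $\rho(y)\le\rho(x)/2$.

*Proof.* By convexity,
$$f(y)-f(x)\ge g\cdot(y-x)=p\cdot(y-x)+\mu\,\nu\cdot(x-y).$$
Apply (2) and $|y-x|\le1$. For the last claim, $\ell>0$ implies $q<\mu\rho(x)/4$. ∎

The next lemma is a variant of the classical fact that convex gradient flows have nonincreasing speed [13].

**Lemma 2.** On any time interval on which $\dot x=-p$, the function $q$ is nonincreasing.

*Proof.* The functions $g,\nu,\mu$ are locally Lipschitz in time, so they are differentiable almost everywhere. Both $g$ and $\nu$ are gradients of convex functions. Monotonicity of such gradients gives $\dot g\cdot\dot x\ge0$ and $\dot\nu\cdot\dot x\ge0$. Almost everywhere,
$$\tfrac{d}{dt}\tfrac12q^2=-\dot x\cdot\dot g-\mu\,\dot x\cdot\dot\nu+\dot\mu\,(p\cdot\nu).$$
The last term vanishes. Indeed, if $\mu>0$ then $p\cdot\nu=0$, and if $\mu=0$ then $\mu$ is at a minimum, so $\dot\mu=0$. ∎

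**Lemma 3 (a lift ends the search).** If $\rho\le\delta/2$ on $[t_0,t_1]$ and $\ell(t_0)>0$, then $\alpha=0$ and $\rho>\rho(t_0)/2$ on $[t_0,t_1]$.

*Proof.* Wherever $\ell>0$ we have $q<\rho^2/4$. Suppose there is a first time $t\in[t_0,t_1]$ with $q(t)=2\rho(t)^2$. On $[t_0,t]$ we have $\alpha=0$, so $f$ is nonincreasing. By Lemma 1, $\rho(t)>\rho(\sigma)/2$ for every $\sigma\in[t_0,t]$ with $\ell(\sigma)>0$.

Let $t'$ be the supremum of these $\sigma$. By continuity,
$$\rho(t)\ge\rho(t')/2,\qquad q(t')\le\rho(t')^2/4 .$$
On $(t',t]$ we have $\alpha=\ell=\tau=0$, so $\dot x=-p$. Lemma 2 gives $q(t)\le q(t')\le\rho(t)^2$, a contradiction.

Hence $q<2\rho^2$ and $\alpha=0$ throughout. Then $f$ is nonincreasing, and Lemma 1 gives the bound on $\rho$. ∎

Let $G=\max_X|\nabla f|$, and let $L$ be a Lipschitz constant of $\nabla f$. Put
$$f_K=\min_Kf,\qquad\gamma=f_K-f(x^*)\in(0,G],\qquad h_*=\frac{\gamma r^2}{32(1+G+L)} .$$

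**Lemma 4 (low stacks cannot be crossed).** Consider a stack at height $h\le h_*$. No solution segment on which $\rho\le\delta/2$ and $\ell=0$ goes from $\{\rho\ge h+h^2\}$ to $\{\rho\le h\}$.

*Proof.* **Step 1: a cone of good directions.** Define
$$C=\{y:\rho(y)\le h+h^2,\ f(y)\le f_K-\gamma h/2\},\qquad W=\{t(y-c):t\ge0,\ y\in C\}.$$
The set $C$ is compact, convex and disjoint from $K$, so $W$ is a closed convex cone. We claim:

- (i) If $x$ is in the stack and $q\le4\rho^2$, then $z\in W$.
- (ii) The stack has a layer with direction $e$ such that all unit vectors within $h^2$ of $e$ lie in $W$.
- (iii) If $x$ is in the stack and $z\in W$, then $f(x)\le f_K-\gamma h/2+(G/r+4L/r^2)h^2$.

Let $y_0$ minimize $f$ on $K$, and put $y_t=y_0+t(x^*-y_0)$. For $t\in[0,1]$ we have $\rho(y_t)\le t$ and $f(y_t)\le f_K-\gamma t$.

For (i), Lemma 1 with $y=y_h$ gives
$$f(x)\le f_K-\gamma h+16h^2\le f_K-\gamma h/2 .$$
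So $x\in C$.

For (ii), put $\eta=\gamma h/(4G)$, so that $2h^2\le\eta\le h/4$. The ball of radius $\eta$ about $y_{3h/4}$ lies in $C$. Since $|y_{3h/4}-c|\le1$, every unit vector within $\eta$ of $\theta(y_{3h/4})$ lies in $W$. Choose a layer whose direction is within $h^2$ of $\theta(y_{3h/4})$.

For (iii), take $y\in C$ on the ray from $c$ through $x$. If $y$ lies beyond $x$, then $|x-y|\le h^2/r$ by (3), so $f(x)\le f(y)+Gh^2/r$.

Otherwise, let $y'$ be the point where the ray leaves $K$. Then $y\in[y',x]$, and $|x-y'|\le2h/r$ by (3). Since $f(y)<f(y')$, the derivative of $f$ along the ray is negative somewhere on $[y',x]$. It is therefore at most $2Lh/r$ on that whole segment. So $f(x)\le f(y)+4Lh^2/r^2$, which proves (iii).

**Step 2: the agent is forced into $W$.** Suppose a segment as in the statement exists. By (5), $\rho$ is nonincreasing on it. In the layer given by (ii), let $t_0<t_1<t_2$ be the first times at which $s=\frac12$, $\frac34$ and $1$.

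At any time in $[t_0,t_1]$ with $z\notin W$, claims (i) and (ii) give $q>4\rho^2$ and $|\theta-e|>h^2$. At such a time,
$$\alpha=1,\qquad \dot x=S,\qquad \dot s=(s-\tfrac12)/w.\tag{7}$$
If $z\notin W$ throughout $[t_0,t_1]$, then (7) forces $s\equiv\frac12$, which is false. So there is a last time $t'\in[t_0,t_1]$ with $z\in W$.

Suppose $t'<t_1$. On $(t',t_1]$, (7) gives $\dot z=\chi e+\xi(t)z$ for a continuous scalar function $\xi$, with $\chi\ge0$. By variation of constants, $z(t_1)$ is a nonnegative combination of $z(t')$ and $e$. It therefore lies in $W$, contradicting the choice of $t'$. Thus $z(t_1)\in W$.

**Step 3: the bottom of the layer is unreachable.** On $[t_1,t_2]$ we have $\chi=0$. By (3) and (5),
$$\dot f=-(1-\alpha)q^2-\alpha b\,\frac{g\cdot\theta}{\nu\cdot\theta}\le\frac Gr\,\alpha b\le-\frac Gr\,\dot\rho .$$
Together with (iii), this yields
$$f(x(t_2))\le f_K-\gamma h/2+(2G/r+4L/r^2)h^2.\tag{8}$$

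At time $t_2$ we must have $g\cdot\nu\ge0$. Otherwise $(g\cdot\nu)_+=0$ just before $t_2$, and there
$$\tfrac d{dt}(1-s)=-\alpha b/w\ge-4(1-s)/w .$$
By Grönwall's inequality, $1-s$ could then not reach zero.

Since $x-\rho\nu\in K$, at time $t_2$ we get
$$f_K\le f(x)-\rho\,g\cdot\nu+L\rho^2/2\le f(x)+2Lh^2 .$$
With (8) and $r\le1$, this gives $\gamma/2\le6(G+L)h/r^2\le6\gamma/32$, a contradiction. ∎

## 4. Proof of Theorem 1

### Safety

Consider a maximal solution and an obstacle $K$. Put
$$H=\min\{h_*,\ \rho(x(0))/2,\ \delta/8\},$$
and choose a stack height $h\in[H/2,H]$.

Every maximal time interval on which $\rho<\delta/2$ starts at a point with $\rho\ge2h$. Within it, Lemma 4 gives $\rho\ge h$ up to the infimum of the times with $\ell>0$, or throughout if there are no such times. After that infimum, Lemma 3 gives $\rho\ge h/2$. So at all times
$$\operatorname{dist}(x(t),K)\ge\min\left\{\frac{\gamma r^2}{128(1+G+L)},\ \frac{\operatorname{dist}(x(0),K)}8,\ \frac\delta{32}\right\}.\tag{9}$$

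For the outer boundary, let
$$V(x)=B(x^*)-B(x)-\nabla B(x)\cdot(x^*-x).$$
Outside $\bigcup N_i$ we have $\dot V=-g\cdot(x-x^*)\le0$. Also $V$ is bounded on $\bigcup N_i$. So $V$ is bounded above along the solution.

Convexity of $B$ gives
$$V(x)\ge B(x^*)+B(x)-2B\big(\tfrac12(x+x^*)\big).$$
The midpoints stay in a compact subset of $\operatorname{int}X$, so $V\to\infty$ at $\partial X$. Hence the solution stays in a compact subset of $\Omega$ and exists for all $t\ge0$. This proves part 1.

### At most $m$ searches are completed

Let $\rho_i=\operatorname{dist}(\cdot,K_i)$, $Z_i=\{\rho_i\le\delta/8\}$ and $M_i=\min_{Z_i}f$. Outside $\bigcup Z_i$ we have $\alpha=0$, so $f$ is nonincreasing there.

Suppose the solution visits $Z_i$ and later reaches $\rho_i=\delta/2$. After its last preceding passage through $\rho_i=\delta/4$, there is a time with $\delta/4<\rho_i<\delta/2$ and $\dot\rho_i>0$. By (5), $\ell>0$ at that time, so Lemma 1 gives $f<M_i$.

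If $Z_j$ is the next of these sets that the solution enters, it follows that $M_j<M_i$. So such an exit occurs at most $m$ times. Consequently, either the solution eventually avoids all the $Z_i$, or it eventually stays in $\{\rho_i<\delta/2\}$ for a single $i$.

### Limit sets

The $\omega$-limit set $\Gamma\subset\Omega$ of the solution is nonempty, compact, connected and invariant.

**Case 1: $\alpha=0$ on $\Gamma$.** At a point minimizing $f$ on $\Gamma$, invariance gives $\dot f\ge0$. By (6), that point is $x^*$. Since $x^*$ is asymptotically stable, the solution converges to it.

**Case 2: $\alpha>0$ somewhere on $\Gamma$.** Then $\alpha>0$ at arbitrarily late times, so the solution eventually stays in $\{\rho<\delta/2\}$ for one obstacle. By Lemma 3, $\ell=0$ from then on. By (5), $\rho$ is then nonincreasing, so it is constant on $\Gamma$. Invariance and (5) now give $\alpha b=0$ on $\Gamma$.

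At a point of $\Gamma$ with $\alpha>0$ we thus have $b=0$. Hence $\Gamma$ lies in the surface $s=\frac12$ of some layer, with direction $e$, say.

At each point of $\Gamma$, either $\alpha=0$, which here means $q\le2\rho^2$, or $b=0$, which implies $q\ge4\rho^2$. By connectedness, $b=0$ on all of $\Gamma$. In particular,
$$q\ge4\rho^2\quad\text{and}\quad|\theta-e|\ge h^2\qquad\text{on }\Gamma.\tag{10}$$

For all large $t$ we therefore have $\alpha=1$, $\chi\ge\frac12$ and $\dot x=S$. This gives
$$\frac d{dt}(e\cdot\theta)=\frac{\chi}{|z|}\big(1-(e\cdot\theta)^2\big)\ge\tfrac12\big(1-(e\cdot\theta)^2\big).$$
So either $\theta\to e$, which (10) excludes, or $\theta=-e$ for all large $t$.

Thus a solution that does not converge to $x^*$ eventually lies on one of countably many rays $\{c-te:t>0\}$. For an integer $j\ge0$, the time-$j$ map $\Phi_j$ is a locally bi-Lipschitz homeomorphism of $\Omega$ onto an open subset of $\Omega$. The exceptional initial points lie in the preimages of these rays under the maps $\Phi_j$. Each preimage is a countable union of Lipschitz curves. This proves part 3. ∎

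**Optimality of the dimension.** Consider any locally Lipschitz field on $\Omega$ satisfying parts 1 and 2, and let $0<t<\delta$. If all of $\{\rho=t\}$ converged to $x^*$, then by compactness and stability the flow would carry it into a small ball about $x^*$. That would contract it in $\mathbb R^n\setminus\{c\}$, where it has degree one about $c$. So the exceptional set meets every such level of the Lipschitz function $\rho$, and has dimension at least one.

## 5. Proof of Theorem 2

We construct a radial function that, near every point of $\overline\Omega$, coincides with a member of $\mathcal C_\kappa$ whose minimizer lies on the other side of the obstacle.

Put $\sigma=\kappa-1$ and choose $d'$ with $d<d'<\sigma r$. For a unit vector $e$, let
$$Q_e=\{v:|v|\le d',\ v\cdot e\ge d\},\qquad F_e(x)=\tfrac12|x|^2+\max_{v\in Q_e}\Big(v\cdot x-\frac{|v|^2}{2\sigma}\Big).$$
The maximum is a convex function of $x$. Its gradient is the projection of $\sigma x$ onto $Q_e$, which is $\sigma$-Lipschitz in $x$. We use two regions.

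- Near $x=-de$, the projection is $de+\sigma x^\perp$, where $x^\perp=x-(e\cdot x)e$. So $\nabla F_e$ is affine there and vanishes at $-de$.
- If $|x|>d'/\sigma$ and $e\cdot x>(d/d')|x|$, the projection is $d'x/|x|$. So $F_e(x)=\frac12|x|^2+d'|x|-d'^2/(2\sigma)$, independently of $e$.

Fix $\eta\in(d/d',1)$, and let $U_e=\{x\in\overline\Omega:e\cdot x>\eta|x|\}$. Convolve each $F_e$ with the same smooth radial probability density of sufficiently small support. Then subtract the minimum value, which by symmetry does not depend on $e$.

The resulting $f_e$ belongs to $\mathcal C_\kappa$ and has minimizer $-de$. Moreover, $f_e=f_{e'}$ near every point of $U_e\cap U_{e'}$.

Finitely many of the relatively open sets $U_e$ cover $\overline\Omega$. Take the corresponding $f_e$ as the family. Given a local rule, set
$$\varphi(x)=\varphi_{f_e}(x)\qquad\text{for }x\in U_e .$$
Locality makes $\varphi$ well defined, and it is continuous on the compact set $\overline\Omega$. Let $x_0$ be a global minimizer of $\varphi$, and choose a set $U_e$ of the cover that contains it.

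Since $\varphi_{f_e}=\varphi$ on $U_e$, the point $x_0$ is a local minimum of $\varphi_{f_e}$. Finally, $e\cdot x_0>0$ gives $|x_0+de|>d$. ∎

## 6. Exponentially long paths are unavoidable

Let $\overline\Omega=\{1\le|x|\le3\}$. A *deterministic strategy* assigns to each smooth function $f$ a path $x_f:[0,\infty)\to\overline\Omega$ of speed at most one, subject to one requirement: if $f=\tilde f$ near every point of $x_f([0,T])$, then $x_f=x_{\tilde f}$ on $[0,T]$. This allows unlimited memory and derivatives of all orders. A *strategy* is a random choice of deterministic strategy.

**Theorem 3.** For every strategy and every $T>0$, there is a smooth $f$ with $I\preceq\nabla^2f\preceq2001\,I$ and $|x^*|=2$ such that
$$\Pr\big(|x_f(t)-x^*|\le1\text{ for some }t\le T\big)\le(10T+1)\exp(-n/200).$$

*Proof.* We hide the minimizer in a random direction and smooth locally, as in oracle lower bounds for convex optimization [14]. For a unit vector $e$, let
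$$H_e(x)=\max\Big\{20\max_{|v|\le1,\ v\cdot e\le1/4}v\cdot x-15,\ \ -2e\cdot x\Big\}.$$
This function is convex and $20$-Lipschitz.

At $x=2e$ its two entries are $-5$ and $-4$. So $H_e(x)=-2e\cdot x$ within distance $1/22$ of $2e$. If $|x|\ge0.9$ and $e\cdot x\le|x|/4$, then $H_e(x)=20|x|-15$.

Form the Moreau envelope $\min_y\{H_e(y)+1000|x-y|^2\}$. It is convex with a $2000$-Lipschitz gradient, and the minimum is attained within $1/100$ of $x$. Convolve it with a smooth radial probability density supported in the ball of radius $1/100$, and add $\frac12|x|^2$. Call the result $f_e$.

The function $f_e$ satisfies the Hessian bounds. Its value at $x$ depends only on $H_e$ within distance $1/50$ of $x$. Hence $\nabla f_e(2e)=0$. Also, $f_e$ equals a fixed radial function $f_\circ$ near every $x\in\overline\Omega$ with $e\cdot x<|x|/5$.

Fix the strategy's randomness and run it on $f_\circ$. The direction $\theta(t)=x_{f_\circ}(t)/|x_{f_\circ}(t)|$ is $1$-Lipschitz in $t$. If $e\cdot\theta<1/5$ on $[0,T]$, the path for $f_e$ is the same up to time $T$. It then misses the unit ball about $2e$, on which $e\cdot x\ge|x|/3$.

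Success for $f_e$ therefore requires $e\cdot\theta(j/10)\ge1/10$ for some integer $0\le j\le10T$. For a uniformly random $e$, a fixed unit vector $\theta$ and $0\le\epsilon<1$, one has $\Pr(e\cdot\theta\ge\epsilon)\le\exp(-n\epsilon^2/2)$ [15, Lemma 2.2]. A union bound, followed by averaging over the strategy's randomness, gives the stated bound on average over $e$. So it holds for some $e$. ∎
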